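\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmcite}{Theorem A}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}

\title[Energy critical Neumann waves]{Energy critical Neumann waves in $3$-d domains: global existence without trace estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Burq and Planchon that finite energy solutions of the defocusing quintic wave equation on a smooth bounded domain of $\R^3$, with Neumann boundary conditions, are global. Concentration of the $L^6$ norm is excluded by one virial identity, whose vector field is tangent to the boundary and is cut off outside the light cone. No integral over the boundary, or over the surface of a cone, has to be estimated.
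\end{abstract}

\maketitle

\section{Introduction}

Consider, on a bounded domain $\Omega\subset\R^3$ with smooth boundary and outward unit normal $n$, the real valued solutions of
\begin{equation}\label{NLW}
\begin{gathered}
(\partial_t^2-\Delta)u+u^5=0\quad\text{in }\R\times\Omega,\qquad
\partial_nu=0\quad\text{on }\R\times\partial\Omega,\\
(u,u_t)|_{t=0}=(u_0,u_1).
\end{gathered}
\end{equation}
The conserved energy is
\[
E_0=\int_\Omega e(t,x)\,dx,\qquad e=\frac{u_t^2+|\nabla u|^2}{2}+\frac{u^6}{6}.
\]
In $\R^3$, global existence for large data is due to Struwe \cite{St}, Grillakis \cite{Gr} and Shatah--Struwe \cite{ShSt1,ShSt2}. The Dirichlet problem was solved by Smith--Sogge \cite{SmSo1} outside a convex obstacle, and by Burq--Lebeau--Planchon \cite{BLP} in general domains. Our purpose is to give a simpler proof of the result for the Neumann problem. In its statement, $H^1_N(\Omega)=H^1(\Omega)$ is the form domain of the Neumann Laplacian $\Delta_N$.

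\begin{thm}[Burq--Planchon \cite{BP}]\label{main}
Let $(u_0,u_1)\in H^1_N(\Omega)\times L^2(\Omega)$. Then \eqref{NLW} has exactly one solution in
\[
C^0(\R;H^1_N(\Omega))\cap C^1(\R;L^2(\Omega))\cap L^5_{\mathrm{loc}}(\R;L^{10}(\Omega)).
\]
\end{thm}

The main point is that the $L^6$ norm cannot concentrate at a boundary point, say $x=0$. The Morawetz multiplier $tu_t+x\cdot\nabla u+u$, integrated over a light cone, leaves on $\partial\Omega$ the term
\[
\iint (x\cdot n)\Bigl(u_t^2-|\nabla u|^2-\frac{u^6}{3}\Bigr)\,d\sigma\,dt .
\]
It has no sign, and for Neumann waves the energy does not control the trace of $\nabla_{t,x}u$ in $L^2$. The core of \cite{BP} is a bound for this term \cite[Proposition 3.1]{BP}. It is obtained from a commutator estimate, trace estimates on the edge where the cone meets the boundary, and a cancellation between three edge integrals. Blair, Smith and Sogge \cite[\S3]{BSS} later pointed out that their $L^4_tL^{12}_x$ estimate shortens the rest of the argument, but their version still uses that proposition.

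In the proof below this term does not appear. Since $x\cdot n=O(|x|^2)$ on $\partial\Omega$, a quadratic correction makes $x\cdot\nabla$ tangent to the boundary, and the resulting errors are volume integrals of $O(|x|)\,e$. On the surface of the cone, the correction would create terms which the energy flux does not control. We therefore cut the multiplier off smoothly outside the cone, in a region whose energy tends to zero.

\begin{rem}
Apart from textbook facts, the only result we quote is the linear Strichartz estimate of \cite{BSS}. It plays the part that the spectral cluster estimate of \cite{SmSo2} plays in \cite{BP}. The non-concentration argument of \S\ref{sec.L6} needs only the $L^5_tL^{10}_x$ bound, which was already available in \cite{BP}. The removal of the trace estimates is thus independent of the progress in the linear theory.
\end{rem}

\begin{rem}
The general scheme is that of \cite{St,Gr,ShSt1,ShSt2}, and the bootstrap in \S\ref{sec.glob} is the one of \cite{SmSo1}, used as suggested in \cite{BSS}. The decay of the energy just outside the cone is known in $\R^3$ (see \cite[\S5.1]{Tao}), and truncated virial identities are a standard tool (see \cite{KM}). Radial fields modified so as to be tangent to a boundary are classical in monotonicity formulas for minimal surfaces \cite{GJ}. Perturbed Morawetz multipliers were used for variable coefficients in \cite{IM}, and outside an obstacle in \cite{ZL}, where the boundary term is still handled by the trace estimate of \cite{BLP}. What is new here, as far as we know, is the observation that the tangent field and the exterior cutoff together remove all analysis on the boundary.
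\end{rem}

We write $\Box=\partial_t^2-\Delta$, $\HH=H^1(\Omega)\times L^2(\Omega)$ and $v[t]=(v(t),v_t(t))$. Integrals are taken over $\Omega$, at a fixed time, unless otherwise indicated. For an interval $J$, we denote by $X(J)$ the space in Theorem \ref{main} with $\R$ replaced by $J$.

\section{Local existence}

The Neumann condition is always imposed, in the usual weak sense. For $F\in L^1_{\mathrm{loc}}(J;L^2)$ and $v\in C^0(J;H^1)\cap C^1(J;L^2)$, the equation $\Box v=F$ means that
\[
\frac{d^2}{dt^2}\int v\varphi+\int\nabla v\cdot\nabla\varphi=\int F\varphi\qquad\text{for all }\varphi\in H^1(\Omega).
\]
By expansion in eigenfunctions of $\Lambda=\sqrt{-\Delta_N}$, this is equivalent to Duhamel's formula
\begin{equation}\label{duh}
v(t)=\cos((t-s)\Lambda)v(s)+\frac{\sin((t-s)\Lambda)}{\Lambda}v_t(s)+\int_s^t\frac{\sin((t-\tau)\Lambda)}{\Lambda}F(\tau)\,d\tau ,
\end{equation}
where $\sin(t\Lambda)/\Lambda$ acts on constants as multiplication by $t$.

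\begin{thmcite}[{Blair--Smith--Sogge \cite[Theorem 1.1]{BSS}}]
Suppose that $2<p\le\infty$, $2\le q<\infty$, $\frac1p+\frac3q=\frac12$ and $\frac3p+\frac2q\le1$. Then the solutions of $\Box v=0$ in $\Omega$, with Neumann or Dirichlet conditions, satisfy
\[
\|v\|_{L^p([-1,1];L^q(\Omega))}\le C\|v[0]\|_{\HH}.
\]
\end{thmcite}

The pairs $(5,10)$ and $(4,12)$ are allowed. Minkowski's inequality in \eqref{duh} then gives the following.

\begin{prop}\label{prop.str}
There is $C_0=C_0(\Omega)$ such that, if $\Box v=F$ on an interval $J$ of length at most $1$ and $s\in J$, then
\begin{multline}\label{str}
\sup_{t\in J}\|v[t]\|_{\HH}+\|v\|_{L^5(J;L^{10})}+\|v\|_{L^4(J;L^{12})}\\
\le C_0\bigl(\|v[s]\|_{\HH}+\|F\|_{L^1(J;L^2)}\bigr).
\end{multline}
\end{prop}

\begin{cor}\label{cor.loc}
For data in $\HH$, problem \eqref{NLW} has a unique maximal solution $u\in X((T_-,T_+))$. If $T_-$ is finite, then $u\notin L^5((T_-,0);L^{10})$, and likewise for $T_+$.
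\end{cor}

\begin{proof}
Write $\|\cdot\|$ for the $L^5_tL^{10}_x$ norm. H\"older's inequality gives
\[
\|u^5-v^5\|_{L^1_tL^2_x}\le5(\|u\|^4+\|v\|^4)\|u-v\|.
\]
Fix $\eta>0$ with $10C_0\eta^4\le\frac12$. On a short interval around the initial time, the free solution has norm at most $\eta/2$. By \eqref{str}, the right hand side of \eqref{duh} with $F=-u^5$ is then a contraction of the ball $\|u\|\le\eta$, which gives a local solution. Two solutions with the same data at some time both lie in this ball on a short interval around that time. Hence the set of times at which their data agree is open as well as closed, and uniqueness follows.

If $T_-$ is finite and $u\in L^5((T_-,0);L^{10})$, then $u^5\in L^1((T_-,0);L^2)$. By \eqref{duh}, $u[t]$ has a limit in $\HH$ as $t\downarrow T_-$. Solving from this limit extends $u$ past $T_-$, which contradicts maximality.
\end{proof}

\section{Global existence}

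It is convenient to approach the possible singular time from above and to place it at $t=0$. So let $u\in X((0,T])$ solve $\Box u+u^5=0$. Fix $x_0\in\overline\Omega$, take it as the origin, and set
\[
B_r=\{x\in\Omega:|x|<r\},\qquad E(t,r)=\int_{B_r}e(t,x)\,dx .
\]
The plan is as follows. Let $m$ be the limit of $E(t,t)$ as $t\to0$. We construct a virial quantity $I(t)$ which, by the equation, grows from $I(0)=0$ at a rate at least $m-o(1)$. By Cauchy--Schwarz, on the other hand, $I(t)/t$ is at most the quadratic part of $E(t,t)$, up to $o(1)$. Nothing is left for the potential energy, and \eqref{str} then excludes a singularity.

\subsection{The $L^6$ estimate}\label{sec.L6}

\subsubsection{Two identities}

\begin{lem}\label{lem.id}
Let $\phi$ and $a$ be smooth functions, and $Y$ a smooth $\R^3$-valued field, on $J\times\overline\Omega$, where $J\subset(0,T]$ is an interval. Assume that $Y\cdot n=0$ on $\partial\Omega$, and put $Mu=Y\cdot\nabla u+au$. Then
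\begin{equation}\label{en}
\frac{d}{dt}\int\phi\,e=\int\bigl(\phi_t\,e-u_t\nabla\phi\cdot\nabla u\bigr)
\end{equation}
and
\begin{equation}\label{vir}
-\frac{d}{dt}\int u_t\,Mu=\int G,
\end{equation}
where
\begin{multline*}
G=\bigl(\tfrac12\dv Y-a\bigr)\bigl(u_t^2-|\nabla u|^2\bigr)+\sum_{i,j}\partial_iY_j\,\partial_iu\,\partial_ju+\bigl(a-\tfrac16\dv Y\bigr)u^6\\
+u\nabla a\cdot\nabla u-u_t\bigl(Y_t\cdot\nabla u+a_tu\bigr).
\end{multline*}
\end{lem}

\begin{proof}
We compute for smooth $u$; the approximation argument is in the Appendix. Identity \eqref{en} follows from $e_t=\dv(u_t\nabla u)$ and $\partial_nu=0$. Next, substituting $u_{tt}=\Delta u-u^5$ and using $\partial_nu=0$ again,
\[
-\frac{d}{dt}\int u_t\,Mu=\int\bigl(\nabla u\cdot\nabla(Mu)+u^5Mu-u_t\,\partial_t(Mu)\bigr).
\]
Expand the integrand, and collect the three terms
\[
Y\cdot\nabla\bigl(\tfrac12|\nabla u|^2+\tfrac16u^6-\tfrac12u_t^2\bigr).
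\]
Since $Y\cdot n=0$, we have $\int Y\cdot\nabla f=-\int f\dv Y$ with no boundary term. Applying this to the three terms gives \eqref{vir}.
\end{proof}

The choice $\phi=1$ shows that the energy is conserved. As $\Omega$ is bounded, it follows that $u[t]$ is bounded in $\HH$.

\subsubsection{The energy outside the cone}

\begin{lem}\label{lem.cone}
Let $0<t\le s\le T$ and $r>0$.
\begin{enumerate}
\item[(a)] We have $E(t,r)\le E(s,r+s-t)$.
\item[(b)] Let $\Box z=F\in L^1([t,s];L^2)$ with $z[s]=0$. If $F$ vanishes on $\Gamma=\{(\tau,x):t\le\tau\le s,\ x\in B_{r+\tau-t}\}$, then so does $z$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0<\delta<r$, let $g$ be smooth and non-increasing, equal to $1$ on $(-\infty,r-\delta]$ and to $0$ on $[r,\infty)$. The function $\phi(\tau,x)=g(|x|+t-\tau)$ is smooth for $\tau\ge t$, and $\phi_\tau=|\nabla\phi|$. Since $|u_t||\nabla u|\le e$, identity \eqref{en} shows that $\int\phi\,e$ is non-decreasing on $[t,s]$. Letting $\delta\to0$ gives (a).

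In (b) we have $\phi F=0$, so the same computation shows that $\int\phi\,(z_t^2+|\nabla z|^2)$ is non-decreasing. It vanishes at time $s$, hence on $[t,s]$. Letting $\delta\to0$, we find $z_t=0$ on $\Gamma$, and integration in time from $s$ gives $z=0$ there.
\end{proof}

\begin{lem}\label{lem.ext}
The limit $m=\lim_{t\to0}E(t,t)$ exists. Moreover $E(t,r)\to m$ as $r\to0$, uniformly in $t\in(0,r]$.
\end{lem}

\begin{proof}
By Lemma \ref{lem.cone}(a), $E(t,t)$ is non-decreasing, so $m$ exists. For $0<t\le r\le s\le T$, the same lemma gives
\[
m\le E(t,t)\le E(t,r)\le E(s,s+r).
\]
For fixed $s$ the right hand side tends to $E(s,s)$ as $r\to0$, because $e(s,\cdot)$ is integrable. Now let $s\to0$.
\end{proof}

In particular, the energy at time $t$ in $A_t=B_{2t}\setminus B_t$ tends to zero. H\"older's inequality gives $\int_{A_t}u^2\le Ct^2(\int_{A_t}u^6)^{1/3}$, and therefore
\begin{equation}\label{ann}
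\int_{A_t}\Bigl(e+\frac{u^2}{t^2}\Bigr)(t,x)\,dx\longrightarrow0\qquad\text{as }t\to0 .
\end{equation}

\subsubsection{A tangent dilation field}

\begin{lem}\label{lem.V}
On a neighborhood of $0$ in $\R^3$ there is a smooth vector field $V$, with $V\cdot n=0$ on $\partial\Omega$, such that
\[
V(x)=x+O(|x|^2),\qquad\partial_iV_j(x)=\delta_{ij}+O(|x|).
\]
\end{lem}

\begin{proof}
If $0\in\Omega$, take $V=x$ on a ball contained in $\Omega$. If $0\in\partial\Omega$, let $d$ be the signed distance to $\partial\Omega$. It is smooth near $0$, with $d=0$ and $\nabla d=n$ on $\partial\Omega$. Put
\[
h=x\cdot\nabla d-d,\qquad V=x-h\nabla d .
\]
On the boundary, $V=x-(x\cdot n)n$ is tangent. Since $h(0)=0$ and $\nabla h=(\nabla^2d)\,x$, we have $\nabla h=O(|x|)$ and $h=O(|x|^2)$.
\end{proof}

\subsubsection{Non-concentration}

\begin{prop}\label{prop.L6}
We have
\[
\lim_{r\to0}\ \sup_{0<t\le r}\int_{B_r}u^6(t,x)\,dx=0 .
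\]
\end{prop}

\begin{proof}
The integral over $B_r\setminus B_t$ is at most $6(E(t,r)-m)$. By Lemma \ref{lem.ext}, it is therefore enough to prove that $\int_{B_t}u^6(t,x)\,dx\to0$ as $t\to0$.

Fix $\chi\in C_0^\infty(\{|x|<2\})$ equal to $1$ for $|x|\le1$. For small $t>0$ set
\[
a(t,x)=\chi(x/t),\qquad Y=aV,\qquad I(t)=-\int u_t\,Mu .
\]
The field $Y$ is tangent to $\partial\Omega$, both $a$ and $Y$ vanish for $|x|\ge2t$, and
\begin{equation}\label{size}
|a|+t|\nabla_{t,x}a|+t^{-1}|Y|+|\nabla_{t,x}Y|\le C .
\end{equation}

We first bound $I'$ from below. On $B_t$ we have $a=1$, $\nabla_{t,x}a=0$, $Y_t=0$ and $\partial_iY_j=\delta_{ij}+O(t)$, so that
\[
G=\tfrac12\bigl(u_t^2-|\nabla u|^2\bigr)+|\nabla u|^2+\tfrac12u^6+O(t)\,e=e+\tfrac13u^6+O(t)\,e .
\]
On $A_t$, \eqref{size} gives $|G|\le C(e+u^2/t^2)$. By \eqref{vir} and \eqref{ann},
\begin{equation}\label{low}
I'(t)\ge m-o(1)\qquad\text{as }t\to0 .
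\end{equation}

We now bound $I$ from above. Expand $(Mu)^2$ and integrate the cross term $aY\cdot\nabla(u^2)$ by parts. As $u^2\in W^{1,1}(\Omega)$ and $Y\cdot n=0$, we obtain
\[
\int(Mu)^2=\int\Bigl((Y\cdot\nabla u)^2+\bigl(a^2-\dv(aY)\bigr)u^2\Bigr).
\]
On $B_t$ we have $|Y|\le t+O(t^2)$ and $a^2-\dv(aY)=-2+O(t)\le0$. On $A_t$ the integrand is at most $C(t^2e+u^2)$, by \eqref{size}. Thus \eqref{ann} gives
\[
\frac1{t^2}\int(Mu)^2\le\int_{B_t}|\nabla u|^2+o(1).
\]
Using \eqref{ann} once more, we deduce
\begin{equation}\label{up}
\begin{aligned}
\frac{|I(t)|}{t}&\le\frac12\int_{B_{2t}}u_t^2+\frac1{2t^2}\int(Mu)^2\\
&\le\int_{B_t}\frac{u_t^2+|\nabla u|^2}{2}+o(1)=m-\frac16\int_{B_t}u^6+o(1).
\end{aligned}
\end{equation}

In particular $I(t)\to0$ as $t\to0$. Integrating \eqref{low} from $0$ then gives $I(t)/t\ge m-o(1)$, and comparison with \eqref{up} shows that $\int_{B_t}u^6\to0$.
\end{proof}

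\subsection{End of the proof}\label{sec.glob}

\subsubsection{A local space-time bound}

\begin{prop}\label{prop.L5}
There is $s>0$ such that $u\in L^5((0,s);L^{10}(B_s))$.
\end{prop}

\begin{proof}
Choose $L>0$ with $C_0\|u[t]\|_{\HH}\le L$ for all $t$, and then $\varepsilon>0$ with $C_0\varepsilon(2L)^4<L$. By Proposition \ref{prop.L6}, there is a positive $s\le\min(1,T/2)$ such that $\|u(\tau)\|_{L^6(B_{2s})}\le\varepsilon$ for $0<\tau\le s$. Put
\begin{gather*}
K=\{(\tau,x):0<\tau\le s,\ x\in B_{s+\tau}\},\\
w=\mathbf 1_Ku,\qquad N(t)=\|w\|_{L^4([t,s];L^{12})}.
\end{gather*}
Estimate \eqref{str}, applied to $u$ on $[t,s]$, shows that $N(t)$ is finite for $t>0$. Hence $N$ is continuous on $(0,s]$, with $N(s)=0$. From $\|w^5\|_{L^2}\le\|w\|_{L^6}\|w\|_{L^{12}}^4$ we get
\begin{equation}\label{hold}
\|w\|_{L^5([t,s];L^{10})}^5=\|w^5\|_{L^1([t,s];L^2)}\le\varepsilon N(t)^4 .
\end{equation}

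Let $v$ solve $\Box v=-w^5$ on $(0,s]$ with $v[s]=u[s]$. Lemma \ref{lem.cone}(b), applied to $z=u-v$ with $r=s+t$ for each $t$, shows that $v=u$ on $K$. So $|w|\le|v|$, and \eqref{str} and \eqref{hold} give
\[
N(t)\le L+C_0\varepsilon N(t)^4 .
\]
By the choice of $\varepsilon$, the function $N$ never takes the value $2L$. It follows that $N<2L$ on $(0,s]$. We conclude by letting $t\to0$ in \eqref{hold}, since $K$ contains $(0,s)\times B_s$.
\end{proof}

\subsubsection{Proof of Theorem \ref{main}}

Let $u$ be the maximal solution given by Corollary \ref{cor.loc}, and suppose that $T_-$ is finite. Translate time so that this endpoint is at $0$. Proposition \ref{prop.L5} applies at every $x_0\in\overline\Omega$, and finitely many of the corresponding balls $\{|x-x_0|<s\}$ cover $\overline\Omega$. Hence $u\in L^5((0,s_0);L^{10}(\Omega))$, where $s_0$ is the smallest of their radii. This contradicts Corollary \ref{cor.loc}, so $T_-=-\infty$. Reversing time gives $T_+=+\infty$. Uniqueness is part of Corollary \ref{cor.loc}. \qed

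\begin{rem}
The same proof, with $H^1_0(\Omega)$ and the Dirichlet eigenfunctions, gives the theorem of \cite{BLP}. Indeed, the Neumann condition served only to cancel the boundary integrals of $\phi\,u_t\,\partial_nu$ and $Mu\,\partial_nu$. Under the Dirichlet condition, $u_t$ and $Mu$ vanish on $\partial\Omega$, the latter because $Y$ is tangent.
\end{rem}

\section*{Appendix}

We justify the computations of Lemma \ref{lem.id} for $u\in X((0,T])$. We may assume that $J$ is compact and of length at most $1$. Let $P_k$ be the orthogonal projection onto the first $k$ eigenfunctions of $\Delta_N$. These are smooth on $\overline\Omega$ and satisfy the Neumann condition, and $P_k$ tends strongly to the identity in both $L^2$ and $H^1$.

The function $v_k=P_ku$ is a finite combination of eigenfunctions with coefficients in $W^{2,1}(J)$, and $\Box v_k=-P_k(u^5)$. By dominated convergence, $P_k(u^5)\to u^5$ in $L^1(J;L^2)$. Applying \eqref{str} to $u-v_k$, we find that $v_k[t]\to u[t]$ in $\HH$ uniformly on $J$, and that $v_k\to u$ in $L^5(J;L^{10})$. Consequently
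\[
R_k:=\Box v_k+v_k^5=v_k^5-P_k(u^5)\longrightarrow0\quad\text{in }L^1(J;L^2).
\]

The computations of Lemma \ref{lem.id} are valid for $v_k$. They give \eqref{en} and \eqref{vir} with the additional terms $\int R_k\,\phi\,\partial_tv_k$ and $-\int R_k\,Mv_k$ on the right. Both tend to zero in $L^1(J)$, because $\partial_tv_k$ and $Mv_k$ are bounded in $L^\infty(J;L^2)$. All the other integrals converge uniformly on $J$, since $H^1(\Omega)\subset L^6(\Omega)$. Thus \eqref{en} and \eqref{vir} hold for $u$ after integration in time. Their right hand sides are continuous in $t$, so they hold pointwise.

Applied to a solution of $\Box z=F$, the same projections justify the linear identity used in Lemma \ref{lem.cone}(b). This is \eqref{en} for $z$, with $e=\frac12(z_t^2+|\nabla z|^2)$ and the additional term $\int\phi Fz_t$ on the right.

\end{document}
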